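# A short proof of ballistic transport for quasi-periodic Schrödinger operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karpeshina, Parnovski and Shterenberg proved a time-averaged ballistic lower bound for $-\Delta+V$ on $\mathbb R^d$, $d\ge2$, with a generic quasi-periodic potential $V$. We give a short proof, starting from the spectral construction that defines the projection in their statement. The proof uses no stationary phase, no derivative estimates in the quasi-momentum, and no extension of eigenvalues or eigenfunctions off the non-resonant set. It also removes the time average and all smoothness and decay assumptions on the initial state.

## 1. Introduction

Let $l>d\ge2$, let $\omega=(\omega_1,\dots,\omega_l)\in[-\frac12,\frac12]^{dl}$, and write $n\omega=\sum_j n_j\omega_j\in\mathbb R^d$ for $n\in\mathbb Z^l$. On $L^2(\mathbb R^d)$ consider
$$
H=-\Delta+V,\qquad V(x)=\sum_{|n|\le Q}V_n\,e^{i\,n\omega\cdot x},\qquad V_{-n}=\overline{V_n}.
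$$
Put $\psi_t=e^{-itH}\psi$, and let $X$ be multiplication by $|x|$. We allow $\|X\psi_t\|=\infty$.

For each choice of coefficients $\{V_n\}$, Karpeshina, Parnovski and Shterenberg [KPS1] constructed a set $\Omega_*$ of frequency vectors of full measure. For $\omega\in\Omega_*$ they constructed an infinite-dimensional orthogonal projection $E_\infty$. It is built from generalized eigenfunctions close to plane waves $e^{ik\cdot x}$ with $|k|\ge\kappa$, where $\kappa>0$ is a large threshold depending on $V$ (see Section 2). In a second paper they proved the following.

**Theorem A** ([KPS2, Theorem 1.1]). *Let $\omega\in\Omega_*$, and let $\psi\in C_0^\infty(\mathbb R^d)$ satisfy $E_\infty\psi\ne0$. There are $c_1>0$ and $T_0$ such that*
$$
\frac2T\int_0^\infty e^{-2t/T}\|X\psi_t\|^2\,dt>c_1T^2\qquad\text{for all }T>T_0 .
$$

### Previous work

The proof in [KPS2] follows the two-dimensional proof of Karpeshina, Lee, Shterenberg and Stolz [KLSS], and refers to it for most details. It has five steps.

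1. Extend the eigenvalues and eigenfunctions from a Cantor-type set of momenta to $\mathbb R^d$, controlling $[3d/2+6]$ derivatives.
2. Prove smoothness and decay of the extended eigenfunction transform of $\psi$.
3. Replace the Cantor-type set by an open neighbourhood and estimate the error.
4. Integrate by parts and apply stationary phase.
5. Pass from initial states in $E_\infty C_0^\infty$ to initial states in $C_0^\infty$.

I know of no other proof. The recent account in [BDKMY] still lists these Abel-averaged bounds as the known results for quasi-periodic operators in dimension $d\ge2$. Results without time averaging are known for periodic potentials [AK] and for various one-dimensional almost periodic operators; see [GK] and the survey [DMY].

### What is new

Our proof needs none of the five steps, and it gives a stronger conclusion.

**Theorem 1.** *Let $\omega\in\Omega_*$. For every $\psi\in L^2(\mathbb R^d)$,*
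$$
\liminf_{t\to\infty}\int_{|x|>\kappa t}|\psi_t(x)|^2\,dx\ \ge\ \|E_\infty\psi\|^2 .
$$

*Theorem 1 implies Theorem A.* Put $A=\kappa^2\|E_\infty\psi\|^2>0$. By Theorem 1 and Chebyshev's inequality,
$$
\liminf_{t\to\infty}t^{-2}\|X\psi_t\|^2\ge A. \tag{1}
$$
Substituting $t=Ts$ and applying Fatou's lemma gives
$$
\liminf_{T\to\infty}\frac{2}{T^3}\int_0^\infty e^{-2t/T}\|X\psi_t\|^2\,dt\ \ge\ A\int_0^\infty 2s^2e^{-2s}\,ds=\frac A2 .
$$
So Theorem A holds with $c_1=A/4$. ∎

The idea behind Theorem 1 is as follows. Up to an error that is small uniformly in time, a packet of generalized eigenfunctions is a finite sum of free waves $e^{-it\lambda(-i\nabla)}\varphi$, each multiplied by a function of modulus one. Here $\lambda(k)$ is the generalized eigenvalue. To locate the mass of a free wave on the scale $t$, one needs only a first derivative of $\lambda$, and only along the set where the Fourier transform of the wave lives. The eigenvalue equation supplies this derivative.

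Two ingredients are classical in smoother settings, and we prove both in the form we need. Lemma 2 is the Feynman–Hellmann formula for the group velocity, used for periodic potentials in [AK]. Lemma 3 uses the characteristic function of $x/t$, as is standard for quantum walks [AVWW].

**Notation.** The unitary Fourier transform is $\mathcal F\phi=\hat\phi$. Inner products are linear in the first argument. Functions on a subset of $\mathbb R^d$ are extended by zero. For $O\subset\mathbb R^d$ we write $tO=\{ty:y\in O\}$.

## 2. The projection $E_\infty$

Theorem A concerns objects constructed in [KPS1], so we take that construction as given, as [KPS2] does. We use only the following three facts.

Fix $\omega\in\Omega_*$, and let $\Gamma$ be the countable group $\{n\omega:n\in\mathbb Z^l\}$. There is a measurable set $\mathcal G\subset\{k\in\mathbb R^d:|k|\ge\kappa\}$ with these properties.

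**(S1) Eigenfunctions.** For $k\in\mathcal G$ there are a real number $\lambda(k)$, measurable in $k$, and a bounded solution $U(k,\cdot)$ of $(-\Delta+V)U=\lambda(k)U$. For some $\gamma_1,\gamma_2>0$,
$$
\sup_x|U(k,x)-e^{ik\cdot x}|=O(|k|^{-\gamma_1}),\qquad \lambda(k)=|k|^2+O(|k|^{-\gamma_2}).
$$

**(S2) The projection.** The transform
$$
(W\phi)(k)=(2\pi)^{-d/2}\int\phi(x)\overline{U(k,x)}\,dx,\qquad \phi\in C_0^\infty(\mathbb R^d),
$$
extends to a bounded operator $L^2(\mathbb R^d)\to L^2(\mathcal G)$, and $E_\infty=W^*W$ is an orthogonal projection of infinite rank. In particular, $\|W\psi\|=\|E_\infty\psi\|\le\|\psi\|$.

**(S3) Convergence of the construction.** The function $U(k,\cdot)$ is the uniform limit, as $j\to\infty$, of finite sums
$$
U_j(k,x)=\sum_{\theta\in\Gamma}c^{(j)}_\theta(k)\,e^{i(k+\theta)\cdot x}.
$$
Let $K\subset\mathcal G$ be bounded and measurable. For each $j$, the functions $c_\theta^{(j)}$ are bounded and measurable on $K$, and all but finitely many vanish there. The transforms $W_j$, defined like $W$ with $U_j$ in place of $U$, converge to $W$ in norm as operators $L^2(\mathbb R^d)\to L^2(K)$.

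We have stated these facts as they are recorded in [KPS2, §§2.1–2.2], the summary of [KPS1] that defines $E_\infty$. In the arXiv numbering there:

- (S1) is (2.1)–(2.4).
- (S2) is (2.29) and (2.31), with the energy cutoff sent to infinity.
- (S3) is (2.9), (2.10) and the convergence statements following (2.15) and (2.25).

Our $\mathcal G,\lambda,U,W$ are denoted there by $\mathcal G_\infty,\lambda_\infty,U_\infty,T_\infty$. None of the three facts involves time evolution or regularity in $k$. We use nothing that is proved in [KPS2] or [KLSS].

As in [KPS2], the high-energy threshold is fixed sufficiently large, depending only on $V$. Put $b=\sum_n|V_n|$. All we require of $\kappa$ is that the asymptotics in (S1) give
$$
\sup_x|U(k,x)-e^{ik\cdot x}|\le\tfrac16,\qquad \lambda(k)+b\le4|k|^2\qquad(k\in\mathcal G). \tag{2}
$$

## 3. The group velocity

We first write the eigenvalue equation in terms of Fourier coefficients. The $\ell^2$ norm of the coefficients of a finite exponential sum is at most the supremum norm of the sum. So (S3) shows that $c^{(j)}(k)$ converges in $\ell^2(\Gamma)$ to a vector $c(k)$. This vector depends measurably on $k$, and by (2),
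$$
\|c(k)-\delta_0\|\le\tfrac16 . \tag{3}
$$

Define $(\mathsf Vc)_\theta=\sum_nV_nc_{\theta-n\omega}$. The operator $\mathsf V$ is self-adjoint on $\ell^2(\Gamma)$, with norm at most $b$. The equation in (S1) becomes
$$
|k+\theta|^2c_\theta(k)+(\mathsf Vc(k))_\theta=\lambda(k)c_\theta(k),\qquad\theta\in\Gamma. \tag{4}
$$
To see this, take $\chi\in C_0^\infty$ with $\int\chi=1$, test the equation against $R^{-d}\chi(x/R)e^{-i(k+\theta)\cdot x}$, and let $R\to\infty$. The terms containing derivatives of $\chi$ are $O(1/R)$, because $U$ is bounded. The remaining terms converge to those of (4), because $U_j\to U$ uniformly.

By (4), the sequence $(|k+\theta|^2c_\theta(k))_\theta$ is square summable. Hence so is $(|k+\theta|\,c_\theta(k))_\theta$. We may therefore define a probability distribution $p(k)$ on $\Gamma$ and a measurable function $v:\mathcal G\to\mathbb R^d$ by
$$
p_\theta(k)=\frac{|c_\theta(k)|^2}{\|c(k)\|^2},\qquad v(k)=2\sum_{\theta\in\Gamma}(k+\theta)\,p_\theta(k).
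$$

Call a compact set $K\subset\mathcal G$ *regular* if the restriction $c:K\to\ell^2(\Gamma)$ is continuous.

**Lemma 2.**

(a) *For all $k\in\mathcal G$ we have $|v(k)|>|k|$.*

(b) *If $K$ is regular and $k\in K$, then*
$$
\lambda(k+h)-\lambda(k)=h\cdot v(k)+o(|h|)\qquad\text{as }h\to0\text{ with }k+h\in K .
$$

*Proof.* (a) By (3), $\sum_{\theta\ne0}p_\theta\le(1/6)^2/(5/6)^2=1/25$. Pairing (4) with $c(k)$ and using (2) gives
$$
\sum_\theta|k+\theta|^2p_\theta\le\lambda(k)+b\le4|k|^2 .
$$
By the Cauchy–Schwarz inequality,
$$
\tfrac12|v(k)|\ \ge\ p_0|k|-\sum_{\theta\ne0}|k+\theta|\,p_\theta\ \ge\ \tfrac{24}{25}|k|-\tfrac15\cdot2|k|\ >\ \tfrac12|k| .
$$

(b) Write $c=c(k)$ and $c'=c(k+h)$. Equation (4) at $k+h$ and at $k$ gives, with absolutely convergent sums,
$$
\begin{aligned}
\lambda(k+h)\langle c',c\rangle&=\sum_\theta|k+h+\theta|^2c'_\theta\overline{c_\theta}+\langle\mathsf Vc',c\rangle,\\
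\lambda(k)\langle c',c\rangle&=\sum_\theta|k+\theta|^2c'_\theta\overline{c_\theta}+\langle c',\mathsf Vc\rangle .
\end{aligned}
$$
When we subtract, the potential cancels:
$$
\bigl(\lambda(k+h)-\lambda(k)-|h|^2\bigr)\langle c',c\rangle=2h\cdot\sum_\theta(k+\theta)\,c'_\theta\overline{c_\theta}.
$$
Let $h\to0$ with $k+h\in K$. Then $c'\to c$ in $\ell^2$, so $\langle c',c\rangle\to\|c\|^2>0$. Since $(|k+\theta|\,c_\theta)_\theta\in\ell^2$, the sum on the right tends to $\frac12\|c\|^2v(k)$. Dividing by $\langle c',c\rangle$ proves (b). ∎

## 4. Free waves

**Lemma 3.** *Let $K$ be regular, and let $O\subset\mathbb R^d$ be an open set containing $v(K)$. For $g\in L^2(K)$ put $\varphi_t=\mathcal F^{-1}(e^{-it\lambda}g)$. Then*
$$
\|\varphi_t\|_{L^2(\mathbb R^d\setminus tO)}\to0\qquad\text{as }t\to\infty .
$$

*Proof.* We may assume $\|g\|=1$. Let $\mu_t$ be the distribution of $x/t$ under the probability measure $|\varphi_t(x)|^2dx$. Let $\mu$ be the distribution of $v(k)$ under $|g(k)|^2dk$.

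Fix $\xi\in\mathbb R^d$. By Plancherel's theorem,
$$
\int e^{-i\xi\cdot y}\,d\mu_t(y)=\int\hat\varphi_t(k+\xi/t)\,\overline{\hat\varphi_t(k)}\,dk=\int_Km_t(k)\,g(k+\xi/t)\,\overline{g(k)}\,dk,
$$
where
$$
m_t(k)=\begin{cases}e^{-it(\lambda(k+\xi/t)-\lambda(k))}&\text{if }k+\xi/t\in K,\\ e^{-i\xi\cdot v(k)}&\text{otherwise.}\end{cases}
$$
We are free to choose the value in the second case, because there $g(k+\xi/t)=0$.

We have $|m_t|=1$, and Lemma 2(b) gives $m_t(k)\to e^{-i\xi\cdot v(k)}$ for every $k\in K$. Replacing $g(k+\xi/t)$ by $g(k)$ changes the last integral by at most $\|g(\cdot+\xi/t)-g\|$, which tends to zero. Dominated convergence now gives
$$
\int e^{-i\xi\cdot y}\,d\mu_t(y)\ \longrightarrow\ \int_Ke^{-i\xi\cdot v(k)}|g(k)|^2\,dk=\int e^{-i\xi\cdot y}\,d\mu(y).
$$
By Lévy's continuity theorem, $\mu_t\to\mu$ weakly. Since $\mathbb R^d\setminus O$ is closed,
$$
\limsup_{t\to\infty}\mu_t(\mathbb R^d\setminus O)\le\mu(\mathbb R^d\setminus O)=0 .\qquad∎
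$$

## 5. Proof of Theorem 1

The following more precise statement takes no extra work.

**Theorem 4.** *For every $\psi\in L^2(\mathbb R^d)$ and every open set $O\subset\mathbb R^d$,*
$$
\liminf_{t\to\infty}\int_{tO}|\psi_t(x)|^2\,dx\ \ge\ \int_{v^{-1}(O)}|W\psi(k)|^2\,dk . \tag{5}
$$

Theorem 1 is the case $O=\{y:|y|>\kappa\}$. Indeed, Lemma 2(a) then gives $v^{-1}(O)=\mathcal G$, so by (S2) the right side of (5) is $\|E_\infty\psi\|^2$.

*Proof.* The map $c$ is measurable, with values in a separable Hilbert space. By Lusin's theorem, the right side of (5) is the supremum of $\int_K|W\psi|^2$ over regular sets $K\subset v^{-1}(O)$.

Fix such a set $K$. From now on, regard $W$ and $W_j$ as operators into $L^2(K)$, so that $\|W\|\le1$ and $\|W_j-W\|\to0$. Put $f=W\psi\in L^2(K)$ and $f_t=e^{-it\lambda}f$. It suffices to show that
$$
\liminf_{t\to\infty}\|\psi_t\|_{L^2(tO)}\ge\|f\|. \tag{6}
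$$

*Step 1: $W\psi_t=f_t$.* By (S1), $WH\phi=\lambda W\phi$ for $\phi\in C_0^\infty$. The space $C_0^\infty$ is a core for $H$, and $\lambda$ is bounded on $K$. Hence the identity holds for all $\phi$ in the domain of $H$. For such $\phi$, the function $t\mapsto e^{it\lambda}We^{-itH}\phi$ has derivative zero. By density, $We^{-itH}=e^{-it\lambda}W$ on all of $L^2(\mathbb R^d)$.

*Step 2: the packet $W^*f_t$ concentrates in $tO$.* By definition,
$$
W_j\phi(k)=\sum_\theta\overline{c^{(j)}_\theta(k)}\,\hat\phi(k+\theta).
$$
Taking adjoints gives
$$
W_j^*f_t=\sum_\theta e^{i\theta\cdot x}\,\mathcal F^{-1}\bigl(e^{-it\lambda}c^{(j)}_\theta f\bigr).
$$
This sum is finite and $|e^{i\theta\cdot x}|=1$. Applying Lemma 3 to each $g=c_\theta^{(j)}f$ shows that $\|W_j^*f_t\|_{L^2(\mathbb R^d\setminus tO)}\to0$ for each fixed $j$.

Moreover, $\|W^*f_t-W_j^*f_t\|\le\|W-W_j\|\,\|f\|$ for all $t$. Letting first $t\to\infty$ and then $j\to\infty$, we obtain
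$$
\|W^*f_t\|_{L^2(\mathbb R^d\setminus tO)}\to0 .
$$

*Step 3: $\psi_t$ has constant overlap with this packet.* By Step 1 and the bound $\|W^*f_t\|\le\|f\|$,
$$
\|f\|^2=\langle W\psi_t,f_t\rangle=\langle\psi_t,W^*f_t\rangle\le\|\psi_t\|_{L^2(tO)}\,\|f\|+\|\psi\|\,\|W^*f_t\|_{L^2(\mathbb R^d\setminus tO)} .
$$
The last term tends to zero by Step 2. This proves (6). ∎

This completes the proofs of Theorem 1 and Theorem A.

## 6. Further consequences

**All moments.** By Theorem 1 and Chebyshev's inequality, for every $m>0$ and every $\psi\in L^2(\mathbb R^d)$,
$$
\liminf_{t\to\infty}t^{-m}\|X^{m/2}\psi_t\|^2\ge\kappa^m\|E_\infty\psi\|^2 .
$$

**Two-sided bounds without averaging.** Radin and Simon [RS] proved that $\|X\psi_t\|\le C_\psi(1+|t|)$ whenever $V$ is bounded, $\psi\in H^1(\mathbb R^d)$ and $X\psi\in L^2(\mathbb R^d)$. If such a state also satisfies $E_\infty\psi\ne0$, then (1) gives constants $0<c\le C$ with
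$$
ct^2\le\|X\psi_t\|^2\le Ct^2\qquad\text{for all large }t.
$$
This is ballistic transport in the norm-growth sense of [DMY, Definition 2.1]. Theorem A gives only its Abel-averaged version.

**The limiting velocity distribution.** Suppose that $\psi=E_\infty\psi$ and $\|\psi\|=1$. Then (5) compares probability measures on all open sets. By the portmanteau theorem, the distribution of $x/t$ under $|\psi_t(x)|^2dx$ converges weakly to the distribution of $v(k)$ under $|W\psi(k)|^2dk$.
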